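\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm1*}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Leak}{\mathit{Leak}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Removing leaks by rescaling]{Removing leaks from linear compartment models by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A model is identifiable when its parameters can be recovered from input-output data. Meshkat, Sullivant, and Eisenberg proved that an identifiable cycle model becomes generically locally identifiable once all of its leaks but one are removed. We give a short proof of this theorem using a geometric series and the chain rule. The point is that rescaling the compartments by the $k$th row of the inverse of the compartmental matrix closes every leak outside compartment $k$ and leaves the input-output equation unchanged. Rescaling also gives a short proof of their theorem on multiple inputs and outputs.

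\par
\noindent \textit{Keywords:} Identifiability, Linear compartment models, Leaks, Diagonal scaling
\end{abstract}

\maketitle

\section{Introduction}

Structural identifiability asks whether exact observations of the inputs and outputs of an ODE model determine its parameters. In a linear compartment model, material moves at constant rates along the edges of a directed graph $G=(V,E)$, and it leaves the system through \textit{leaks} at some of the vertices. The parameters are the edge rates and the leak rates. When there are too many of them to be recovered, one remedy is to remove leaks.

Meshkat, Sullivant, and Eisenberg \cite{MSE} studied this remedy for \textit{identifiable cycle models}, which are defined by four conditions:
\begin{enumerate}
\item $G$ is strongly connected.
\item Compartment $1$ is the only input and the only output.
\item All compartments leak.
\item The coefficients of the input-output equation range over a set of dimension $|E|+1$.
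\end{enumerate}
Such a model has $|E|+|V|$ parameters. Keeping a single leak brings this number down to $|E|+1$, but a restriction of the parameters might also lower the dimension in (4).

\begin{ques}
Why is no dimension lost when all leaks but one are removed?
\end{ques}

That none is lost is the main theorem of \cite{MSE}. (We cite that paper by its arXiv numbering.)

\begin{thm}[{\cite[Theorem 1.2]{MSE}}]\label{thm:main}
Take an identifiable cycle model and any compartment $k$. Deleting every leak except the one at $k$ yields a generically locally identifiable model.
\end{thm}

Our answer to the question is that the leaks can be removed by a change of units. If $A$ is the matrix of the model, multiply the amount in compartment $i$ by $(-A^{-1})_{ki}$. In the new units only compartment $k$ leaks, and the input-output equation is the same as before. So the one-leak model reproduces the input-output equations of a whole open set of parameters of the original model, and the theorem follows.

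The proof in \cite{MSE} goes differently. It uses results of Meshkat and Sullivant \cite{MS} to factor the coefficient map through the monomials attached to cycles of $G$. It then takes directed cycles forming a basis of the cycle space, splits the Jacobian of the resulting map into two blocks, and shows by an induction along the graph that their row spaces meet trivially. Bortner and Meshkat \cite{BM} worked with monomials of both paths and cycles to treat inputs and outputs in different compartments, and they also proved a converse. Other results on leaks appear in \cite{BGMSS,GHMS}; see \cite{Survey} for a survey. The proof given here needs no cycle monomials, no cycle space, and no expansion of the coefficients, and it computes no Jacobian.

The tools we use are old. Invariance of the input-output equation under diagonal scaling is the basis of the reparametrizations in \cite{MS,BD}. Scaling an M-matrix by a positive vector obtained from its inverse is a standard way to make it diagonally dominant \cite[Chapter 6]{BP}. In probability, the same operation is Doob's $h$-transform \cite{Doob}, with $h$ a Green function. Equivalent submodels with fewer parameters have also been used to bound the parameters of unidentifiable compartment models \cite{VDGF}. Our contribution is the observation that this particular scaling proves Theorem \ref{thm:main}, which to our knowledge has not been noted before.

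Sections \ref{sec:model} and \ref{sec:ident} fix the definitions. Section \ref{sec:leaks} contains the proof of Theorem \ref{thm:main}. Section \ref{sec:multiple} applies rescaling to the companion theorem of \cite{MSE} on multiple inputs and outputs. Section \ref{sec:gcd} checks that two conventions for the input-output equations agree.

\section{Linear Compartment Models as Spaces of Matrices}\label{sec:model}

Let $G=(V,E)$ be a directed graph on $V=\{1,\ldots,n\}$ without loops or multiple edges, and let $\In,\Out,\Leak\subseteq V$. The \textit{linear compartment model} $(G,\In,\Out,\Leak)$ has a parameter $a_{ij}$ for each edge $j\to i$ and a parameter $a_{0j}$ for each $j\in\Leak$. Its equations are
\[
\dot x=Ax+u,\qquad y_i=x_i \ \text{ for } i\in\Out,
\]
with $u_j=0$ for $j\notin\In$. Off the diagonal, the $(i,j)$ entry of $A$ is $a_{ij}$ if $j\to i$ is an edge and is zero otherwise. The diagonal is chosen so that column $j$ sums to $-a_{0j}$ for $j\in\Leak$ and to zero for $j\notin\Leak$.

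\begin{defn}
Let $\Theta$ be the space of real $n\times n$ matrices whose $(i,j)$ entry vanishes unless $i=j$ or $j\to i$ is an edge. For $L\subseteq V$, put
\[
\Theta_L=\{A\in\Theta : \text{column $j$ of $A$ sums to zero for all } j\notin L\}.
\]
\end{defn}

The parameters of the model are linear coordinates on $\Theta_{\Leak}$, so we take this to be the parameter space. In particular $\Theta_V=\Theta$ and $\dim\Theta_L=|E|+|L|$.

Write
\[
\chi(A;\lambda)=\det(\lambda I-A),\qquad P(A;\lambda)=\adj(\lambda I-A),
\]
where $\adj$ is the adjugate. With $\partial=d/dt$, applying $P(A;\partial)$ to $(\partial I-A)x=u$ gives the \textit{input-output equations}
\begin{equation}\label{eq:io}
\chi(A;\partial)\,y_i=\sum_{j\in\In}P_{ij}(A;\partial)\,u_j,\qquad i\in\Out.
\end{equation}

An invertible diagonal matrix $D=\diag(d_1,\ldots,d_n)$ acts on $\Theta$ by $A\mapsto DAD^{-1}$. Since $\lambda I-DAD^{-1}=D(\lambda I-A)D^{-1}$, we have
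\begin{equation}\label{eq:scale}
\chi(DAD^{-1};\lambda)=\chi(A;\lambda),\qquad
P_{ij}(DAD^{-1};\lambda)=\frac{d_i}{d_j}\,P_{ij}(A;\lambda).
\end{equation}

\begin{rmk}
Equation \eqref{eq:io} is the form in current use \cite{GHMS,GGMS}. In \cite{MSE}, common factors are first cancelled from it. For strongly connected graphs there is nothing to cancel, so the two conventions agree. We include a proof of this known fact as Proposition \ref{prop:gcd}.
\end{rmk}

\section{Identifiability and the Rank of the Coefficient Map}\label{sec:ident}

\begin{defn}
The \textit{coefficient map} of $(G,\In,\Out,\Leak)$ sends $A\in\Theta_{\Leak}$ to the list of all coefficients in \eqref{eq:io}. The model is \textit{generically locally identifiable} if each point of $\Theta_{\Leak}$ outside a set of measure zero has a neighborhood on which this map is injective.
\end{defn}

We reserve the letter $c$ for the coefficient map of $(G,\{1\},\{1\},V)$. Identifying a polynomial in $\lambda$ with its list of coefficients, we have
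\[
c(A)=\bigl(\chi(A;\lambda),\,P_{11}(A;\lambda)\bigr),\qquad A\in\Theta.
\]
The coefficient map of $(G,\{1\},\{1\},L)$ is the restriction of $c$ to $\Theta_L$. By \eqref{eq:scale},
\begin{equation}\label{eq:inv}
c(DAD^{-1})=c(A)\quad\text{for every invertible diagonal matrix } D.
\end{equation}

\begin{defn}[\cite{MSE}]
We call $(G,\{1\},\{1\},V)$ an \textit{identifiable cycle model} when $G$ is strongly connected and $c(\Theta)$ has dimension $|E|+1$.
\end{defn}

For a polynomial map $\phi$ between real vector spaces, let $\rank\phi$ be the largest rank of its Jacobian at any point. We use three textbook facts.
\begin{itemize}
\item The largest rank is attained outside the zero set of a nonzero minor. Hence it is attained almost everywhere, and in every nonempty open set.
\item The image of $\phi$ has dimension $\rank\phi$ (see \cite[Proposition 14.4]{Harris}).
\item By the constant rank theorem, $\phi$ is injective near almost every point if and only if $\rank\phi$ is the dimension of its domain.
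\end{itemize}

\section{Obtaining a single leak by rescaling}\label{sec:leaks}

In the notation just introduced, the main theorem reads as follows.

\begin{thm1*}
If $(G,\{1\},\{1\},V)$ is an identifiable cycle model and $k\in V$, then $(G,\{1\},\{1\},\{k\})$ is generically locally identifiable.
\end{thm1*}

Let $U$ be the set of matrices $N-I$, where $N\in\Theta$ has all of its diagonal entries and edge entries in the interval $(0,1/n)$. This is a nonempty open subset of $\Theta$. We write $\one=(1,\ldots,1)$, and $e_k$ for the $k$th unit row vector.

\begin{lemma}\label{lem:scale}
Let $G$ be strongly connected and let $A\in U$. Then $A$ is invertible and all entries of $-A^{-1}$ are positive. If $d$ is the $k$th row of $-A^{-1}$ and $D=\diag(d)$, then $\rho(A):=DAD^{-1}$ lies in $\Theta_{\{k\}}$.
\end{lemma}

\begin{proof}
The matrix $N=A+I$ is nonnegative with column sums less than $1$, so
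\[
-A^{-1}=I+N+N^2+\cdots.
\]
For any $i,j$ there is a path from $j$ to $i$, say of length $m$, and then $(N^m)_{ij}>0$. This proves positivity, so $D$ is invertible. Since $dA=-e_k$, the vector of column sums of $DAD^{-1}$ is
\[
\one DAD^{-1}=dAD^{-1}=-e_kD^{-1}=-e_k/d_k,
\]
which vanishes outside position $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c_k$ be the restriction of $c$ to $\Theta_{\{k\}}$. The map $\rho:U\to\Theta_{\{k\}}$ of Lemma \ref{lem:scale} is smooth, and $c=c_k\circ\rho$ on $U$ by \eqref{eq:inv}. Apply the chain rule at a point of $U$ where the Jacobian of $c$ has its largest rank. This gives
\[
\rank c_k\ \geq\ \rank c\ =\ |E|+1\ =\ \dim\Theta_{\{k\}}.
\]
Hence $c_k$ is injective near almost every point of $\Theta_{\{k\}}$.
\end{proof}

\begin{rmk}
The inequality $\rank c_k\geq\rank c$ used only strong connectivity, and restricting a map cannot raise its rank. So for every strongly connected graph and every nonempty $L\subseteq V$, the sets $c(\Theta_L)$ and $c(\Theta)$ have the same dimension. In particular the converse of Theorem \ref{thm:main} holds, a result of Bortner and Meshkat \cite[Corollary 4.2]{BM}.
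\end{rmk}

\begin{ex}
Take the three-compartment graph used in \cite{MSE}, with edges $1\to2$, $2\to1$, $2\to3$, $3\to1$, and set all edge rates and all three leak rates equal to $1$. The formula for $\rho$ applies whenever $A$ is invertible and $d$ has no zero entry. For $k=3$ we find $d=\frac19(1,2,5)$ and
\[
A=\begin{pmatrix}-2&1&1\\ 1&-3&0\\ 0&1&-2\end{pmatrix},\qquad
\rho(A)=\begin{pmatrix}-2&1/2&1/5\\ 2&-3&0\\ 0&5/2&-2\end{pmatrix}.
\]
The columns of $\rho(A)$ sum to $0$, $0$, and $-9/5$, so only the third compartment leaks. Both matrices give the input-output equation
\[
y_1'''+7y_1''+15y_1'+9y_1=u_1''+5u_1'+6u_1.
\]
\end{ex}

\section{Rescaling with multiple inputs and outputs}\label{sec:multiple}

More leaks can be kept if each of them sits at an input or an output.

\begin{thm}[{\cite[Theorem 5.1]{MSE}}]\label{thm:multiple}
Suppose that $(G,\{1\},\{1\},V)$ is an identifiable cycle model, that $1\in\In\cap\Out$, and that $\Leak\subseteq\In\cup\Out$. Then the model $(G,\In,\Out,\Leak)$ is generically locally identifiable.
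\end{thm}

The idea is that rescalings are the only directions in which $c$ fails to change, as observed by Baaijens and Draisma \cite[Section 3]{BD}. The extra inputs and outputs fix the scale at the leaks, and a maximum principle then fixes it everywhere. Since $\Leak$ may be empty, we use a variant of Lemma \ref{lem:scale}, the classical Perron scaling, which closes all the leaks at the cost of a shift.

\begin{lemma}\label{lem:perron}
Let $G$ be strongly connected and let $A\in U$. There are a positive row vector $d$ and a real number $r$ such that $DAD^{-1}-rI\in\Theta_\emptyset$, where $D=\diag(d)$.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem \cite[Chapter 2]{BP}, a nonnegative matrix with a strongly connected graph has a left eigenvector with positive entries. Applying this to $A+I$ gives $d>0$ and $r\in\rr$ with $dA=rd$. Then $\one DAD^{-1}=rdD^{-1}=r\one$.
\end{proof}

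\begin{proof}[Proof of Theorem \ref{thm:multiple}]
Let $\bar c$ be the map on $\Theta$ that lists the coefficients of $\chi$ and of the $P_{ij}$ with $i\in\Out$ and $j\in\In$. It suffices to find $A\in\Theta_{\Leak}$ at which the derivative of $\bar c$ kills no nonzero element of $\Theta_{\Leak}$.

Choose $A_0\in U$ at which the Jacobian of $c$ has rank $|E|+1$. No $P_{ij}(A_0;\lambda)$ is the zero polynomial, because $P(A_0;0)=\det(-A_0)(-A_0)^{-1}$ has no zero entry by Lemma \ref{lem:scale}. Fix $D$ and $r$ for $A_0$ as in Lemma \ref{lem:perron}, and consider the affine bijection $T(M)=DMD^{-1}-rI$ of $\Theta$. By \eqref{eq:inv}, $c(T(M))$ is obtained from $c(M)$ by substituting $\lambda+r$ for $\lambda$, which is an invertible linear operation. Therefore the Jacobian of $c$ also has rank $|E|+1$ at
\[
A:=T(A_0)\in\Theta_\emptyset\subseteq\Theta_{\Leak}.
\]
The edge entries $a_{ij}$ of $A$ are positive, and by \eqref{eq:scale} every $P_{ij}(A;\lambda)$ is nonzero.

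For $z\in\rr^n$ and $Z=\diag(z)$, let $B_z$ be the velocity at $t=0$ of the curve $e^{tZ}Ae^{-tZ}$. Its entries are $(z_i-z_j)A_{ij}$. By \eqref{eq:inv}, the derivative of $c$ at $A$ kills $B_z$. As $G$ is connected, $B_z=0$ exactly when $z$ is constant. So the matrices $B_z$ form a space of dimension $n-1=\dim\Theta-(|E|+1)$, which must be the whole kernel of this derivative.

Now suppose that the derivative of $\bar c$ at $A$ kills $B\in\Theta_{\Leak}$. Since $\bar c$ includes $c$, we have $B=B_z$, and we may take $z_1=0$. By \eqref{eq:scale}, the derivative of $P_{ij}$ in the direction $B_z$ is $(z_i-z_j)P_{ij}(A;\lambda)$. The pairs $(i,1)$ with $i\in\Out$ and $(1,j)$ with $j\in\In$ show that $z$ vanishes on $\In\cup\Out$, and hence on $\Leak$. For $j\notin\Leak$, column $j$ of $B$ sums to zero:
\begin{equation}\label{eq:harmonic}
\sum_{i\,:\,j\to i\in E}a_{ij}(z_i-z_j)=0.
\end{equation}
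If $z\neq0$, we may change its sign so that its largest entry is positive. A vertex $j$ where the maximum is attained is not in $\Leak$, so \eqref{eq:harmonic} forces $z_i=z_j$ for every edge $j\to i$. Following a path from $j$ to $1$ gives $z_1>0$, a contradiction. Thus $z=0$ and $B=0$.
\end{proof}

\section{Common factors in the input-output equations}\label{sec:gcd}

This section is needed only to match \eqref{eq:io} with the convention of \cite{MSE}. Results of this kind appear in \cite[Corollary 2.7]{MSE} and \cite[Section 3]{GHMS}. We combine rescaling with the classical argument that a generic determinant is irreducible.

\begin{prop}\label{prop:gcd}
Let $G$ be strongly connected, let $L\subseteq V$, and let $i,j\in V$. As polynomials in $\lambda$ and the coordinates of $\Theta_L$, $\chi$ and $P_{ij}$ have no nonconstant common factor.
\end{prop}

\begin{proof}
We first work on $\Theta$, with the diagonal and edge entries as variables. Each variable occurs in $\det A$, and so in $\chi$, because every edge lies on a cycle. Suppose $\chi=gh$. Since $\chi$ has total degree one in the variables of any given row, those variables all belong to just one of the factors. The same holds for columns. Thus $a_{pp}$, $a_{pq}$, and $a_{qq}$ belong to the same factor for every edge $q\to p$. By connectivity, one factor involves only $\lambda$. It divides both $\chi(0;\lambda)=\lambda^n$ and $\chi(I;\lambda)=(\lambda-1)^n$, so it is constant. Hence $\chi$ is irreducible.

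The polynomial $P_{ij}$ is nonzero by Lemma \ref{lem:scale}, and it has lower degree in $\lambda$ than $\chi$. Their resultant in $\lambda$ is therefore nonzero, so they have no common complex root at some point of $U$. By \eqref{eq:scale}, this property survives rescaling, and it also survives a shift by a multiple of $I$. So it holds at some point of $\Theta_L$: use Lemma \ref{lem:scale} with $k\in L$, or Lemma \ref{lem:perron} if $L=\emptyset$. But $\chi$ is monic in $\lambda$, so a nonconstant common factor on $\Theta_L$ would be, up to a scalar, monic of positive degree in $\lambda$. It would give a common root at every point of $\Theta_L$.
\end{proof}

\section{Conclusions}

For a strongly connected model with its input and output in one compartment, all leaks can be gathered into any chosen compartment by an explicit change of units. This explains why Theorem \ref{thm:main} holds, why the position of the remaining leak plays no role, and why the converse is true. The argument does not decide which graphs give identifiable cycle models. Sufficient conditions for that can be found in \cite{MS,BD}.

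\begin{thebibliography}{99}

\bibitem{BD} J. A. Baaijens and J. Draisma, On the existence of identifiable reparametrizations for linear compartment models, \textit{SIAM J. Appl. Math.} {\bf 76} (4) (2016) 1577--1605.

\bibitem{BP} A. Berman and R. J. Plemmons, \textit{Nonnegative Matrices in the Mathematical Sciences}, SIAM, Philadelphia, 1994.

\bibitem{BGMSS} C. Bortner, E. Gross, N. Meshkat, A. Shiu, and S. Sullivant, Identifiability of linear compartmental tree models and a general formula for input-output equations, \textit{Adv. Appl. Math.} {\bf 146} (2023), arXiv:2106.08487.

\bibitem{BM} C. Bortner and N. Meshkat, Identifiable paths and cycles in linear compartmental models, \textit{Bull. Math. Biol.} {\bf 84} (2022), arXiv:2010.07203.

\bibitem{Doob} J. L. Doob, Conditional Brownian motion and the boundary limits of harmonic functions, \textit{Bull. Soc. Math. France} {\bf 85} (1957) 431--458.

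\bibitem{GGMS} L. D. Garcia Puente, E. Gross, N. Meshkat, and A. Shiu, Adding inputs and outputs to achieve parameter identifiability in linear compartmental models, arXiv:2612.44083 (2026).

\bibitem{GHMS} E. Gross, H. A. Harrington, N. Meshkat, and A. Shiu, Linear compartmental models: input-output equations and operations that preserve identifiability, \textit{SIAM J. Appl. Math.} {\bf 79} (4) (2019) 1423--1447.

\bibitem{Harris} J. Harris, \textit{Algebraic Geometry: A First Course}, Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem{Survey} N. Meshkat and A. Shiu, Structural identifiability of compartmental models: recent progress and future directions, arXiv:2507.04496 (2025).

\bibitem{MS} N. Meshkat and S. Sullivant, Identifiable reparametrizations of linear compartment models, \textit{J. Symbolic Comput.} {\bf 63} (2014) 46--67.

\bibitem{MSE} N. Meshkat, S. Sullivant, and M. Eisenberg, Identifiability results for several classes of linear compartment models, \textit{Bull. Math. Biol.} {\bf 77} (2015) 1620--1651, arXiv:1410.8587.

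\bibitem{VDGF} S. Vajda, J. J. DiStefano III, K. R. Godfrey, and J. Fagarasan, Parameter space boundaries for unidentifiable compartmental models, \textit{Math. Biosci.} {\bf 97} (1989) 27--60.

\end{thebibliography}

\end{document}
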